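\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Smooth valuations on a linear space:\\ a direct construction of the differential forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\ck{\mathcal{K}}
\def\cf{\mathcal{F}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\qedsymbol}{Q.E.D.}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
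Alesker proved that every smooth valuation on a linear space is the sum
of a smooth measure and the integral of a smooth differential form over
the normal cycle. We give a short proof of this theorem, in which the
form is computed from the first variation of the valuation. The proof
uses neither the Irreducibility Theorem, nor the Casselman--Wallach
theorem, nor the Paley--Wiener--Schwartz theorem for valuations.
Alesker's other two descriptions of smooth valuations follow as well.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}\setcounter{subsection}{1}
The purpose of this article is to give an elementary proof of the main
results of Alesker's paper \cite{part1}, Theorems 5.2.1 and 5.2.2 there.
They identify smooth valuations, which are defined by a regularity
condition, with integrals of differential forms.

We begin with the setting. Let $V=\RR^n$, $n\geq 1$, with its usual scalar
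product and orientation, unit ball $D$ and unit sphere $S=\partial D$. We
write $\ck(V)$ for the space of non-empty compact convex sets with the
Hausdorff metric. Functions and forms are complex valued.

\begin{definition}
A \emph{valuation} is a function $\phi$ on $\ck(V)$ satisfying
$\phi(K)+\phi(L)=\phi(K\cup L)+\phi(K\cap L)$ whenever $K\cup L$ is convex.
\end{definition}

Let $SV(V)$ be the space of smooth valuations (Definition \ref{sv}), and
let $N(K)\subset V\times S$ be the normal cycle of $K$. We prove in Theorem
\ref{main} that every $\phi\in SV(V)$ can be written as
$$\phi(K)=\int_K\omega+\int_{N(K)}\eta,\qquad
\omega\in\Omega^n(V),\quad \eta\in\Omega^{n-1}(V\times S),$$
and that $GL(V)$-smooth translation invariant valuations come from
translation invariant forms. We also recover the other two descriptions of
$SV(V)$ in \cite{part1}, by its associated graded space (Theorem
\ref{main}) and by measures of Minkowski sums (Corollary \ref{mink}). The
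latter is the starting point for the construction of the product in
\cite{part1}, which we do not revisit.

The original proof rests on the Irreducibility Theorem \cite{irr}, proved
by means of $\mathcal D$-modules, and on the Casselman--Wallach theorem
\cite{casselman}. The closest work to ours is that of Hofst\"atter and
Knoerr \cite{hk}, who treat translation invariant valuations without these
two results. They split a valuation into polynomial valuations with small
vertical support, pass to convex functions, and apply Knoerr's
Paley--Wiener--Schwartz theorem \cite{pws}. That theorem uses
representations of $GL_n(\CC)$, Gr\"obner bases, and a division algorithm
with estimates for entire functions. Translation invariance of the form is
then obtained from results of Bernig and Br\"ocker \cite{bb}.

Our argument takes place on the sphere and needs no localization or
division. For a smooth translation invariant $\phi$ it has three steps.
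\begin{enumerate}
\item The first variation of $\phi$ is local and smooth. Hence it is a
differential operator applied to the support function.
\item Testing the continuity of $\phi$ on functions concentrated near an
equator shows that this operator is a polynomial in the Hessian, affine in
rank one directions.
\item Antisymmetrizing the coefficients of this polynomial gives forms on
$S$. They are coexact because $\phi$ is translation invariant, and their
primitives are the coefficients of $\eta$.
\end{enumerate}
The form $\eta$ depends linearly and continuously on $\phi$. So smooth
families of valuations require no further argument, and the general case
follows by induction along Alesker's filtration.

Several ingredients are borrowed. The multilinear form of Subsection
\ref{variation} is due to Goodey and Weil \cite{gw}, and its locality to
Alesker \cite{adv}. The passage from weak continuity to rank one affinity,
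and from there to minors, is familiar from the theory of null Lagrangians;
see Ball, Currie and Olver \cite{bco}. Minors also govern the Fourier
transforms in \cite{pws}. For a valuation already given by a form, an
associated closed form was studied in \cite{bb}; step 3 goes in the opposite
direction. Section \ref{filtration}, Lemma \ref{xi} and the final induction
follow \cite{part1}. We prove what we need from these sources. The results
which we quote are classical and are listed in Section \ref{background}.

Section \ref{invariant} carries out the three steps. Section
\ref{filtration} deals with $SV(V)$ and its filtration, and Section
\ref{integration} contains the main results.

\section{Background.}\label{background}
This section fixes notation and states the known facts to be used.

\subsection{Some analysis on the sphere.}
Here $n\geq2$. We identify $T_uS$ and $T_u^*S$ with $u^\perp$, and write
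$\nabla f$ and $\nabla^2f$ for the Riemannian gradient and Hessian on $S$.
Scalar products are extended to complex forms bilinearly.

\begin{theorem}[Peetre \cite{peetre}]\label{peetre}
A linear map $P\colon C^\infty(S)\to C^\infty(S)$ with
$\supp Pf\subset\supp f$ for all $f$ is a differential operator of finite
order with smooth coefficients.
\end{theorem}

\begin{theorem}[Hodge; see \cite{warner}, Chapter 6]\label{hodge}
The Green operator $G$ is a continuous linear operator on $\Omega^r(S)$
with the $C^\infty$ topology. If $c\in\Omega^r(S)$ is $L^2$-orthogonal to
all closed forms, then $c=d^*dGc$.
\end{theorem}

We also use that closed $r$-forms on $S$ are exact for $1\leq r\leq n-2$.

\subsection{Some convexity.}
A general reference is \cite{schneider}. Let $h_K$ be the support function
of $K$, and put $\ell_a(u)=\la a,u\ra$. We extend each $f\in C^\infty(S)$ to
a positively $1$-homogeneous function on $V$, and denote the gradient and
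Hessian of the extension at $u\in S$ by $\grad f(u)$ and $f''(u)$. Since
$f''(u)u=0$, we regard $f''(u)$ as an element of $\Sym^2(u^\perp)$. Every
$M\in\Sym^2(u^\perp)$ arises in this way: take $f(v)=\la Mv,v\ra/2|v|$. With
the notation $a^2=a\otimes a$ and $a\odot b=a\otimes b+b\otimes a$, we have
for functions on $S$
\begin{equation}\label{hess}
f''=\nabla^2f+f\cdot\mathrm{Id},\qquad
(gf)''=gf''+\nabla g\odot\nabla f+f\,\nabla^2g,\qquad \ell_a''=0.
\end{equation}
For $n\geq 2$, a real $f$ with $f''\geq0$ is a support function. The class
$\ck_+$ of bodies with $h_K\in C^\infty(S)$ and $h_K''>0$ is dense in
$\ck(V)$. The bodies contained in a given closed ball form a compact set.

The normal cycle is
$N(K)=\{(y,u)\in K\times S\mid \la y,u\ra=h_K(u)\}$. It is a compact
oriented Lipschitz submanifold of dimension $n-1$ with the following
properties (see \cite{zahle} and \cite{af}, Section 2).
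\begin{itemize}
\item[(N1)] For each $\eta\in\Omega^{n-1}(V\times S)$ the function
$K\mapsto\int_{N(K)}\eta$ is a continuous valuation. The volume of $N(K)$
is bounded as long as $K$ stays in a fixed ball.
\item[(N2)] For $K\in\ck_+$ the map $u\mapsto(\grad h_K(u),u)$ is an
orientation preserving parametrization of $N(K)$ by $S$.
\item[(N3)] If $g\in GL(V)$, $\det g>0$ and $x\in V$, then
$(y,u)\mapsto(gy+x,\,g^{-T}u/|g^{-T}u|)$ maps $N(K)$ onto $N(gK+x)$
preserving orientation.
\end{itemize}

\subsection{Some valuation theory.}
We give $C(\ck(V))$ the topology of uniform convergence on compact sets.
Translation invariant continuous valuations form a closed subspace $\Val$.
Those satisfying $\phi(tK)=t^k\phi(K)$ for $t>0$ form the Banach space
$\Val_k$, with norm $\|\phi\|=\sup_{K\subset D}|\phi(K)|$.

\begin{theorem}[McMullen \cite{mcmullen}, Hadwiger \cite{hadwiger}]\label{mcm}
\begin{itemize}
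\item[(i)] $\Val=\bigoplus_{k=0}^n\Val_k$. The space $\Val_0$ consists of the
constants, and $\Val_n$ of the multiples of the volume.
\item[(ii)] For $\phi\in\Val_k$, $k\geq1$, the symmetric function
$$\bar\phi(K_1,\dots,K_k)=\frac1{k!}\sum_{J\subset\{1,\dots,k\}}
(-1)^{k-|J|}\phi\Big(\sum_{j\in J}K_j\Big)$$
is Minkowski additive and positively homogeneous in each argument, and
$\bar\phi(K,\dots,K)=\phi(K)$.
\end{itemize}
\end{theorem}

A vector in a representation of a Lie group is \emph{smooth} if its orbit
map is $C^\infty$. The group $GL(V)$ acts on $\Val$ by
$(g\phi)(K)=\phi(g^{-1}K)$, and the smooth vectors form the space
$\Val^{sm}=\bigoplus_k\Val_k^{sm}$. Orbit maps identify it with a closed
subspace of $C^\infty(GL(V),\Val)$, which defines its topology.

\section{Translation invariant valuations.}\label{invariant}
\subsection{The first variation.}\label{variation}
For $0\leq k\leq n-1$ put $\Omega_k=\wedge^kV^*\otimes\Omega^{n-1-k}(S)$.
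This is the space of translation invariant $(n-1)$-forms on $V\times S$ of
degree $k$ in the differentials $dy_i$ of the coordinates on $V$. The whole
section is devoted to the following statement.

\begin{theorem}\label{section}
For $0\leq k\leq n-1$ there is a continuous linear map
$R_k\colon\Val_k^{sm}\to\Omega_k$ such that
$\phi(K)=\int_{N(K)}R_k\phi$ for all $K\in\ck(V)$.
\end{theorem}

For $k=0$ send the constant $1$ to a form on $S$ of integral $1$, and use
(N2) and (N1). From now on
$$1\leq k\leq n-1,\qquad r=k-1,\qquad \phi\in\Val^{sm}_k.$$
If $f\in C^\infty(S)$ is real and $\|f\|_{C^2}$ is below a constant
depending on $n$, then $1+f$ is a support function, so that
\begin{equation}\label{difference}
f=h_K-h_D\quad\text{with }K\subset 2D.
\end{equation}
By Theorem \ref{mcm}(ii), $\bar\phi$ extends multilinearly to the complex
span of the support functions. Restricting the extension, we get a
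symmetric $k$-linear form $B=B_\phi$ on $C^\infty(S)$ with
$B(h_K,\dots,h_K)=\phi(K)$ for $K\in\ck_+$.

Call a family $f_\eps\in C^\infty(S)$, $0<\eps\leq1$, \emph{tame} if
$f_\eps=h_{K_\eps}-h_{L_\eps}$ with all $K_\eps,L_\eps$ in one ball. A real
function independent of $\eps$ is a tame family.

\begin{lemma}\label{B}
\begin{itemize}
\item[(i)] $B(\ell_a,f_1,\dots,f_r)=0$ for every $a\in V$.
\item[(ii)] $|B_\phi(f_0,\dots,f_r)|\leq C\|\phi\|\prod_j\|f_j\|_{C^2}$,
where $C=C(n)$.
\item[(iii)] If $k$ families are tame and one of them tends to $0$
uniformly as $\eps\to0$, then the value of $B$ on them tends to $0$.
\item[(iv)] If $k\geq2$ and $\supp f\cap\supp g=\emptyset$, then
$B(f,g,\dots)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $h_{K+a}=h_K+\ell_a$, and $\bar\phi$ is translation invariant in
each argument. This gives (i). Part (ii) follows from (\ref{difference})
and the formula for $\bar\phi$. In (iii), expanding $B$ gives a signed sum
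of $2^r$ differences $\bar\phi(K_\eps,\dots)-\bar\phi(L_\eps,\dots)$ in which
the distance from $K_\eps$ to $L_\eps$ tends to $0$. They tend to $0$ because
$\bar\phi$ is uniformly continuous on tuples of bodies in a ball.

In (iv) we may assume $f,g\geq0$, since a real smooth function is a
difference of non-negative ones supported in any given neighborhood of its
support. Let $h$ be the support function of a body in $\ck_+$. For small
$s,t>0$ the functions $h+sf$, $h+tg$, $h+sf+tg$ are the support functions of
bodies $K,L,M$. As $\min(h_K,h_L)=h$, we have $h_{K\cap L}=h$.

We claim that $K\cup L=M$. Clearly $K,L\subset M$. For $x\in M$ the set
$U=\{v\in V\mid\la x,v\ra>h(v)\}$ is convex, and it is covered by the
disjoint open sets $\{f>0\}$ and $\{g>0\}$. So one of $f,g$, say $g$,
vanishes on $U$. Then $\ell_x\leq h+sf$ both on $U$ and outside $U$, that is
$x\in K$. This proves the claim.

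Comparing the coefficients of $st$ in
$\phi(K)+\phi(L)=\phi(M)+\phi(K\cap L)$ gives $B(f,g,h,\dots,h)=0$. Here $h$
ranges over an open set of real smooth functions, so (iv) follows by
polarization.
\end{proof}

The next lemma is the only place in this section where smoothness of
$\phi$ is used.

\begin{lemma}\label{E}
For $f_1,\dots,f_r\in C^\infty(S)$ there is a unique
$E(f_1,\dots,f_r)\in C^\infty(S)$ with
$$B(g,f_1,\dots,f_r)=\int_Sg\,E(f_1,\dots,f_r)\,du\qquad
\text{for all }g\in C^\infty(S).$$
It depends linearly and continuously on $\phi\in\Val_k^{sm}$.
\end{lemma}
\begin{proof}
The number $B_\phi(g,f_1,\dots,f_r)$ does not change when $\phi$ and all the
arguments are rotated simultaneously. By Lemma \ref{B}(ii) we may
differentiate this relation along $X\in\mathfrak{so}(n)$:
$$B_\phi(Xg,f_1,\dots,f_r)=-B_{X\phi}(g,f_1,\dots,f_r)
-\sum_{j}B_\phi(g,f_1,\dots,Xf_j,\dots,f_r).$$
The Laplacian $\Delta$ of $S$ is a sum of squares of such $X$. Iterating, and
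using Lemma \ref{B}(ii) again, we get for each $m\geq0$
$$|B_\phi(\Delta^mg,f_1,\dots,f_r)|\leq\nu_m(\phi)\|g\|_{C^2},$$
where $\nu_m$ is a continuous seminorm on $\Val_k^{sm}$ depending on the
$f_j$. Let $Y$ run through a real orthonormal basis of spherical harmonics.
In degree $l$ we have $\Delta Y=-l(l+n-2)Y$, while the number of the $Y$ and
each norm $\|Y\|_{C^p}$ grow at most polynomially in $l$. Hence
$B(Y,f_1,\dots,f_r)$ decays faster than any power of $l$. The series
$E=\sum_YB(Y,f_1,\dots,f_r)Y$ therefore converges in $C^\infty(S)$, and each
$C^p$-norm of $E$ is bounded by a continuous seminorm of $\phi$. The
required identity holds for $g=Y$, and so for all $g$ by density.
\end{proof}

\subsection{Concentration near an equator.}

\begin{proposition}\label{T}
There is a smooth field of symmetric $r$-linear forms $T_u$ on
$\Sym^2(u^\perp)$, $u\in S$, depending linearly and continuously on $\phi$,
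such that
\begin{equation}\label{ET}
E(f_1,\dots,f_r)(u)=T_u(f_1''(u),\dots,f_r''(u)).
\end{equation}
If $r\geq2$, then $T_u(\xi^2,\xi^2,\dots)=0$ for all $\xi\in u^\perp$.
\end{proposition}
\begin{proof}
For $r=0$ take $T=E$. Let $r\geq1$. Fix a unit vector $\xi\in V$, and put
$t=\ell_\xi$ and $\Sigma=S\cap\xi^\perp$. On $\Sigma$ we have $\nabla t=\xi$.
For $F\in C(S)$ and $\theta\in C_c(\RR)$,
\begin{equation}\label{limit}
\lim_{\eps\to0}\frac1\eps\int_SF\,\theta(t/\eps)\,du
=\int_\RR\theta\cdot\int_\Sigma F.
\end{equation}
For a function $\rho$ on $\RR$ let $\rho_\eps$ be the function
$\eps\rho(t/\eps)$ on $S$.

First we show that \emph{$\psi\rho_\eps$ is tame for all real
$\psi\in C^\infty(S)$ and $\rho\in C_c^\infty(\RR)$.} Let
$q(s)=\sqrt{1+s^2}$. Since $q_\eps=\sqrt{\eps^2+t^2}$ and $\dot q$ are
bounded, (\ref{hess}) gives, uniformly on $S$,
\begin{equation}\label{ridge}
(\psi\rho_\eps)''=\frac{\psi\,\ddot\rho(t/\eps)}\eps(\nabla t)^2+O(1),\qquad
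q_\eps''=\frac{\ddot q(t/\eps)}\eps(\nabla t)^2+O(1).
\end{equation}
As $\ddot q>0$, there is $C_1>0$ with
$C_1\ddot q\geq|\ddot\rho|\sup|\psi|$. For a large constant $C_2$
independent of $\eps$, both $C_1q_\eps+C_2$ and
$\psi\rho_\eps+C_1q_\eps+C_2$ have non-negative Hessians. They are thus
uniformly bounded support functions, as required. Note also that
$\psi\rho_\eps$ is $O(\eps)$ and is supported in a set of measure $O(\eps)$.

Fix a real non-zero $\rho\in C^\infty_c(\RR)$ and real $f_2,\dots,f_r$. By
Lemma \ref{B}(iv) and Theorem \ref{peetre}, $Pf=E(f,f_2,\dots,f_r)$ is a
differential operator. Suppose that it has order $m\geq3$, with principal
symbol $P_m\neq0$. Put $\theta=\rho^{(m)}\neq0$. Then
$P\rho_\eps=\eps^{1-m}P_m(u,\nabla t)\,\theta(t/\eps)+O(\eps^{2-m})$, and by
(\ref{limit})
$$B(\psi\theta_\eps,\rho_\eps,f_2,\dots,f_r)
=\eps^{3-m}\Big(\int_\RR\theta^2\cdot\int_\Sigma\psi\,P_m(u,\xi)+o(1)\Big).$$
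The left side tends to $0$ by Lemma \ref{B}(iii), so the integral over
$\Sigma$ vanishes. Since $\psi$ and $\xi$ are arbitrary, $P_m(u,\xi)=0$
whenever $\xi\perp u$. This is a contradiction, and $P$ has order at most $2$.

If $f''(u)=0$ and $a=\grad f(u)$, then the $2$-jet of $f-\ell_a$ at $u$ is
zero. Hence $Pf(u)=P\ell_a(u)=0$ by Lemma \ref{B}(i). By symmetry and
multilinearity $E(f_1,\dots,f_r)(u)$ depends only on the $f_j''(u)$, and this
defines $T_u$. Near any point we can choose finitely many functions whose
Hessians form a frame of $\Sym^2(u^\perp)$. The components of $T$ in this
frame are the values of $E$ on these functions. By Lemma \ref{E} they are
smooth, and linear and continuous in $\phi$.

Finally let $r\geq2$, and now put $\theta=\ddot\rho^{\,2}$. By (\ref{ET}),
(\ref{ridge}) and (\ref{limit}),
$$\lim_{\eps\to0}B(\psi\theta_\eps,\rho_\eps,\rho_\eps,f_3,\dots,f_r)
=\int_\RR\theta^2\cdot\int_\Sigma\psi\,T_u(\xi^2,\xi^2,f_3'',\dots,f_r'').$$
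This limit is again zero by Lemma \ref{B}(iii). As $\psi$, $\xi$ and the real
functions $f_j$ are arbitrary, the last assertion follows.
\end{proof}

For $a_j,w_j\in u^\perp$ set
$$b_u(a_1\wedge\dots\wedge a_r,\,w_1\wedge\dots\wedge w_r)
=\sum_\sigma\sgn\sigma\;
T_u(a_{\sigma(1)}\odot w_1,\dots,a_{\sigma(r)}\odot w_r),$$
where $\sigma$ runs over the permutations of $1,\dots,r$. The sum is
alternating in the $a_j$ and, since $T_u$ is symmetric, in the $w_j$. So
$b_u$ is a bilinear form on $\wedge^r(u^\perp)$. The next lemma shows that it
determines $T_u$.

\begin{lemma}\label{algebra}
$b_u(\xi_1\wedge\dots\wedge\xi_r,\,\xi_1\wedge\dots\wedge\xi_r)
=(r+1)!\;T_u(\xi_1^2,\dots,\xi_r^2)$.
\end{lemma}
\begin{proof}
We prove this by induction on $r$ for every symmetric $r$-linear form $T$
with $T(\xi^2,\xi^2,\dots)=0$, a condition which is empty for $r\leq1$. The
case $r=0$ is trivial. Replacing $\xi$ by $\xi+sv+tw$ in the condition and
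taking the coefficient of $st$, we get
\begin{equation}\label{swap}
T(\xi\odot v,\xi\odot w,\dots)=-T(\xi^2,v\odot w,\dots).
\end{equation}
Let $b'$ be the sum corresponding to the $(r-1)$-linear form
$T(\dots,\xi_r^2)$ and the vectors $\xi_1,\dots,\xi_{r-1}$. The permutations
with $\sigma(r)=r$ contribute $2b'$. If $\sigma(j)=r$ with $j<r$, then
(\ref{swap}) replaces the arguments $\xi_r\odot\xi_j$ and
$\xi_{\sigma(r)}\odot\xi_r$ by $\xi_{\sigma(r)}\odot\xi_j$ and $\xi_r^2$, with
a change of sign. The result is the term of $b'$ indexed by
$\sigma\circ(j\;r)$. So each $j<r$ contributes $b'$, and the total is
$(r+1)b'$.
\end{proof}

\subsection{Construction of the form.}
For $a\in\wedge^kV$ and $u\in S$ the contraction $\iota_ua$ lies in
$\wedge^r(u^\perp)$. Define a smooth $r$-form $c_a$ on $S$ by
$$\la c_a(u),\beta\ra=b_u(\iota_ua,\beta),\qquad\beta\in\wedge^r(u^\perp).$$

\begin{lemma}\label{coexact}
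The form $c_a$ is $L^2$-orthogonal to all closed $r$-forms.
\end{lemma}
\begin{proof}
Let $a=a_0\wedge\dots\wedge a_r$, write $\ell_j=\ell_{a_j}$, and let
$g_1,\dots,g_r\in C^\infty(S)$. We claim that at each $u\in S$
\begin{equation}\label{key}
\la c_a,dg_1\wedge\dots\wedge dg_r\ra=\sum_\sigma\sgn\sigma\;\ell_{\sigma(0)}\,
T_u\big((g_1\ell_{\sigma(1)})'',\dots,(g_r\ell_{\sigma(r)})''\big),
\end{equation}
where $\sigma$ runs over the permutations of $0,\dots,r$. Both sides are
multilinear and alternating in $a_0,\dots,a_r$, so we may assume
$a_1,\dots,a_r\in u^\perp$. Then
$\iota_ua=\ell_0(u)\,a_1\wedge\dots\wedge a_r$. On the right only the terms
with $\sigma(0)=0$ remain, and $(g\ell_j)''(u)=a_j\odot\nabla g(u)$ for
$j\geq1$ by (\ref{hess}). Thus (\ref{key}) reduces to the definition of $b_u$.

Integrating (\ref{key}) and using Lemma \ref{B}(i), we obtain
$$\int_S\la c_a,dg_1\wedge\dots\wedge dg_r\ra\,du=\sum_\sigma\sgn\sigma\;
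B(\ell_{\sigma(0)},g_1\ell_{\sigma(1)},\dots,g_r\ell_{\sigma(r)})=0.$$
For $r=0$ this says that $c_a$ is orthogonal to the constants. For
$1\leq r\leq n-2$ every closed $r$-form is exact, and so is a finite sum of
forms $dg_1\wedge\dots\wedge dg_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{section}]
Put $\eta_a=*\,dGc_a\in\Omega^{n-1-k}(S)$. By Lemma \ref{coexact} and Theorem
\ref{hodge}, every $\beta\in\Omega^r(S)$ satisfies
\begin{equation}\label{parts}
\int_Sd\beta\wedge\eta_a=\int_S\la d\beta,dGc_a\ra\,du
=\int_S\la\beta,c_a\ra\,du.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis. For
$I=(i_0,\dots,i_r)\in\{1,\dots,n\}^k$ write
$e_I=e_{i_0}\wedge\dots\wedge e_{i_r}$, and define
$$R_k\phi=\frac1{k!}\sum_Idy_{i_0}\wedge\dots\wedge dy_{i_r}\wedge\eta_{e_I}.$$
This is linear and continuous in $\phi$, because $T$ is.

Let $K\in\ck_+$ and $h=h_K$. In the parametrization (N2) we have
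$y_i=\la\grad h,e_i\ra$ and $dy_i=h''e_i$. Applying (\ref{parts}) with
$\beta=y_{i_0}\,dy_{i_1}\wedge\dots\wedge dy_{i_r}$ gives
$$\int_{N(K)}R_k\phi=\frac1{k!}\int_S\sum_I\la\grad h,e_{i_0}\ra\;
b_u(\iota_ue_I,\,h''e_{i_1}\wedge\dots\wedge h''e_{i_r})\,du.$$
Each summand is quadratic in each of $e_{i_0},\dots,e_{i_r}$, so at a given
$u$ the sum is the same for all orthonormal bases. Choose one with $e_n=u$
and $h''(u)e_i=\lambda_ie_i$. Since $\lambda_n=0$, a non-zero term has
$i_1,\dots,i_r<n$, and then $\iota_ue_I\neq0$ forces $i_0=n$. Also
$\la\grad h,u\ra=h(u)$. By Lemma \ref{algebra} the sum equals
$$k!\,h(u)\sum_{i_1,\dots,i_r<n}\lambda_{i_1}\cdots\lambda_{i_r}
T_u(e_{i_1}^2,\dots,e_{i_r}^2)=k!\,h(u)\,T_u(h'',\dots,h'').$$
Therefore
$$\int_{N(K)}R_k\phi=\int_Sh\,E(h,\dots,h)\,du=B(h,\dots,h)=\phi(K).$$
By (N1) and the density of $\ck_+$ this holds for all $K\in\ck(V)$.
\end{proof}

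\section{Smooth valuations and their filtration.}\label{filtration}
\setcounter{subsection}{1}\setcounter{theorem}{0}
We now drop translation invariance. The definitions are those of
\cite{part1}.

\begin{definition}\label{sv}
Let $QV(V)$ consist of the continuous valuations $\phi$ for which
$K\mapsto[(t,x)\mapsto\phi(tK+x)]$ is a continuous map from $\ck(V)$ to
$C^n([0,1]\times V)$. It is a Fr\'echet space with the seminorms
$$\sup_{K\subset mD}\|\phi(tK+x)\|_{C^n([0,1]\times mD)},\qquad m=1,2,\dots$$
The space $SV(V)$ of \emph{smooth valuations} is the Fr\'echet space of smooth
vectors for the natural action of the affine group on $QV(V)$.
\end{definition}

For $0\leq k\leq n+1$ let $W_k$ be the space of $\phi\in SV(V)$ such that
$\partial_t^j\phi(tK+x)|_{t=0}=0$ for all $j<k$ and all $K,x$. Thus
$W_0=SV(V)$. For $k\leq n$ and $\phi\in W_k$ put
$$(\Lambda_k\phi)(x)(K)=\frac1{k!}\,\partial_t^k\phi(tK+x)\big|_{t=0}.$$
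The kernel of $\Lambda_k$ is $W_{k+1}$. Since $\partial_t^k\phi(tK+x)$ is
jointly continuous in $(K,t,x)$, Taylor's formula gives
\begin{equation}\label{taylor}
\phi(tK+x)=t^k(\Lambda_k\phi)(x)(K)+o(t^k)
\end{equation}
uniformly for $(K,x)$ in compact sets.

\begin{lemma}\label{end}
$W_{n+1}=0$.
\end{lemma}
\begin{proof}
Let $\phi\in W_{n+1}$ and put $\phi(\emptyset)=0$. Cutting $K$ successively
by the hyperplanes $y_i=tj$, $j\in\ZZ$, we get
$$\phi(K)=\sum_Q(-1)^{n-\dim Q}\phi(K\cap Q),$$
where $Q$ runs over the closed faces of all dimensions of the cubical grid
of mesh $t$. Only $O(t^{-n})$ of the sets $K\cap Q$ are non-empty. Each of
them has the form $tL+x$ with $x\in K$ and $L\subset[-1,1]^n$. By
(\ref{taylor}) with $k=n$ the terms are uniformly $o(t^n)$. Letting $t\to0$
gives $\phi(K)=0$.
\end{proof}

\begin{lemma}\label{lambda}
$\Lambda_k$ maps $W_k$ continuously into $C^\infty(V,\Val_k^{sm})$.
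\end{lemma}
\begin{proof}
By (\ref{taylor}), $(\Lambda_k\phi)(x)$ is a continuous $k$-homogeneous
valuation. It is translation invariant, because $t(K+a)+x=tK+(x+ta)$, the
error in (\ref{taylor}) is uniform, and $(\Lambda_k\phi)(x)(K)$ is continuous
in $x$.

The map $(x,g)\mapsto[K\mapsto\phi(g^{-1}K+x)]$ from $V\times GL(V)$ to
$QV(V)$ is smooth by Definition \ref{sv}. Compose it with the continuous
linear map $QV(V)\to C(\ck(V))$ which sends $\psi$ to
$K\mapsto\frac1{k!}\partial_t^k\psi(tK)|_{t=0}$. The composition is
$(x,g)\mapsto g\big((\Lambda_k\phi)(x)\big)$, with values in the closed
subspace $\Val_k$. It is thus an element of
$$C^\infty(V\times GL(V),\Val_k)=C^\infty\big(V,C^\infty(GL(V),\Val_k)\big)$$
depending continuously on $\phi$. This is the assertion.
\end{proof}

\section{Integration over the normal cycle.}\label{integration}
\subsection{The integration map.}
Let $\cf=\Omega^n(V)\oplus\Omega^{n-1}(V\times S)$ and
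$$\Xi(\omega,\eta)(K)=\int_K\omega+\int_{N(K)}\eta.$$
Put $\Omega_n=\CC\,dy_1\wedge\dots\wedge dy_n$. Sorting forms by their degree
in the $dy_i$, we have
$$\cf=\cf_0\oplus\dots\oplus\cf_n,\qquad\cf_k=C^\infty(V,\Omega_k).$$
We regard $\Omega_k$ as the subspace of constant maps in $\cf_k$. For
$\zeta\in\cf_k$, the value $\zeta(x)\in\Omega_k$ is the form $\zeta$ with its
coefficients frozen at $y=x$.

\begin{lemma}\label{xi}
If $\zeta\in\cf_k$, then $\Xi\zeta\in W_k$ and
$(\Lambda_k\Xi\zeta)(x)=\Xi(\zeta(x))$.
\end{lemma}
\begin{proof}
By (N1) the map $\Xi\colon\cf\to C(\ck(V))$ is continuous. Define
$\zeta_{t,x}\in\cf_k$ by $\zeta_{t,x}(y)=\zeta(ty+x)$. The substitution
$y\mapsto ty+x$ pulls $\zeta$ back to $t^k\zeta_{t,x}$. Hence, by (N3) for
$t>0$ and by continuity for $t=0$,
\begin{equation}\label{scale}
(\Xi\zeta)(tK+x)=t^k\,(\Xi\zeta_{t,x})(K).
\end{equation}
The map $(t,x)\mapsto\zeta_{t,x}$ is an element of
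$C^\infty(\RR\times V,\cf_k)$ depending continuously on $\zeta$. So $\Xi$ maps
$\cf$ continuously into $QV(V)$. By (N3) it commutes with the identity
component of the affine group. This group acts smoothly on $V$ and on
$V\times S$, so all vectors of $\cf$ are smooth. It follows that
$\Xi(\cf)\subset SV(V)$. Both assertions are now read off from (\ref{scale}).
\end{proof}

\subsection{Main results.}

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] $\Xi$ maps the space $\Omega_0\oplus\dots\oplus\Omega_n$ of
translation invariant forms onto $\Val^{sm}$.
\item[(ii)] For $0\leq k\leq n$ the map $\Lambda_k$ induces an isomorphism of
Fr\'echet spaces $W_k/W_{k+1}\simeq C^\infty(V,\Val_k^{sm})$.
\item[(iii)] For $0\leq k\leq n$ we have
$\Xi(\cf_k\oplus\dots\oplus\cf_n)=W_k$. In particular
$$\Xi\colon\Omega^n(V)\oplus\Omega^{n-1}(V\times S)\to SV(V)$$
is surjective.
\end{itemize}
\end{theorem}
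\begin{proof}
For each $0\leq k\leq n$ there is a continuous linear map
$R_k\colon\Val^{sm}_k\to\Omega_k$ with $\Xi R_k=\mathrm{id}$. For $k<n$ this
is Theorem \ref{section}, and for $k=n$ it is Theorem \ref{mcm}(i). Moreover
$\Xi(\Omega_k)\subset\Val_k^{sm}$ by Lemmas \ref{xi} and \ref{lambda}. This
proves (i).

If $f\in C^\infty(V,\Val_k^{sm})$, then $R_k\circ f\in\cf_k$, and
$\Lambda_k\Xi(R_k\circ f)=f$ by Lemma \ref{xi}. So $\Lambda_k$ is surjective,
and (ii) follows by the open mapping theorem.

In (iii) the left side is contained in $W_k$ by Lemma \ref{xi}. Conversely,
let $\phi\in W_k$. Taking $f=\Lambda_k\phi$ above, we find
$$\phi-\Xi(R_k\circ\Lambda_k\phi)\in W_{k+1}.$$
Since $W_{n+1}=0$ by Lemma \ref{end}, descending induction on $k$ completes
the proof.
\end{proof}

\subsection{Minkowski sums.}
We finish by deducing the remaining description of $SV(V)$. For translation
invariant valuations, Knoerr \cite{area} has shown how to pass from
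differential forms to mixed volumes. The use of finitely many reference
bodies comes from \cite{finite}.

Let $\kappa=\iota_u(dy_1\wedge\dots\wedge dy_n)\in\Omega_{n-1}$. Under (N2) it
pulls back to the area element $\det(h_K'')\,du$. For
$F\in C^\infty(V\times S)$ and $A=(A_1,\dots,A_p)\in\ck_+^p$ put
$$\Theta(F;A)(K)=\frac{\partial^p}{\partial\lambda_1\cdots\partial\lambda_p}
\Big|_0\int_{N(K+\sum_j\lambda_jA_j)}F\kappa.$$
If $F(y,u)=w(y)h_{A_0}(u)$ with $A_0\in\ck_+$, the formula for the first
variation of an integral turns this into
$$\frac{\partial^{p+1}}{\partial\lambda_0\cdots\partial\lambda_p}\Big|_0
\int_{K+\lambda_0A_0+\dots+\lambda_pA_p}w\,dy.$$
So, by linearity and continuity in $F$, the valuation $\Theta(F;A)$ is the one
denoted by $\Theta'_{p+1}(F\otimes h_{A_1}\otimes\dots\otimes h_{A_p})$ in
\cite{part1}.

\begin{corollary}\label{mink}
The space $W_k$ is spanned by the smooth measures and the valuations
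$\Theta(F;A)$ with $0\leq p\leq n-1-k$.
\end{corollary}
\begin{proof}
We use descending induction, the case $k=n$ being part of Theorem
\ref{main}. Let $k<n$ and $p=n-1-k$. By (N2) and (N1), $\Theta(F;A)$ is given
by the $\lambda$-derivative of the pullback of $F\kappa$ under
$(y,u)\mapsto(y+\sum_j\lambda_j\grad h_{A_j}(u),u)$. Each differentiation
removes at most one $dy_i$, and removes none if it falls on $F$. So by Lemma
\ref{xi} we have $\Theta(F;A)\in W_k$, and for $K\in\ck_+$
$$(\Lambda_k\Theta(F;A))(x)(K)=\int_SF(x,u)\,Q_A(u,h_K''(u))\,du,$$
where $Q_A(u,M)$ is the coefficient of $\lambda_1\cdots\lambda_p$ in
$\det(M+\sum_j\lambda_jh_{A_j}''(u))$.

Let $\mathcal M_u$ be the space of functions of $M\in\Sym^2(u^\perp)$ spanned
by the $k\times k$ minors. These spaces form a vector bundle over $S$, and
$Q_A$ is a section of it. We claim that the $Q_A(u,\cdot)$ span
$\mathcal M_u$. By multilinearity we stay in their span if we replace the
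$h_{A_j}''(u)$ by $v_1^2,\dots,v_p^2$ with orthonormal $v_j\in u^\perp$. So the
span contains the principal $k\times k$ minors in every orthonormal basis.
Diagonalizing a real symmetric $M'$, we see that it contains
$M\mapsto\tr(\wedge^kM\circ\wedge^kM')$. The trace form is positive definite on
the real span of the symmetric operators $\wedge^kM'$. Hence every linear
function of $\wedge^kM$ is a combination of these functions, which proves the
claim.

By compactness, finitely many $Q_A$ span every fiber. Let $\phi\in W_k$.
Pulling back the form $R_k((\Lambda_k\phi)(x))$ by (N2) gives
$$(\Lambda_k\phi)(x)(K)=\int_SQ(x,u,h_K''(u))\,du,$$
where $Q(x,u,\cdot)\in\mathcal M_u$ is smooth in $(x,u)$. A surjective map of
vector bundles has a smooth right inverse, so $Q=\sum_AF_AQ_A$ with finitely
many $F_A\in C^\infty(V\times S)$. Then
$\phi-\sum_A\Theta(F_A;A)\in W_{k+1}$, and the induction hypothesis applies.
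\end{proof}

\begin{thebibliography}{99}
\bibitem{adv}
Alesker, Semyon; On P. McMullen's conjecture on translation invariant
valuations. Adv. Math. 155 (2000), 239--263.

\bibitem{irr}
Alesker, Semyon; Description of translation invariant valuations on convex
sets with solution of P. McMullen's conjecture. Geom. Funct. Anal. 11 (2001),
244--272.

\bibitem{part1}
Alesker, Semyon; Theory of valuations on manifolds, I. Linear spaces.
Israel J. Math. 156 (2006), 311--339; arXiv:math/0503397.

\bibitem{af}
Alesker, Semyon; Fu, Joseph H. G.; Theory of valuations on manifolds, III.
Multiplicative structure in the general case. Trans. Amer. Math. Soc. 360
(2008), 1951--1981.

\bibitem{bco}
Ball, J. M.; Currie, J. C.; Olver, P. J.; Null Lagrangians, weak continuity,
and variational problems of arbitrary order. J. Funct. Anal. 41 (1981),
135--174.

\bibitem{bb}
Bernig, Andreas; Br\"ocker, Ludwig; Valuations on manifolds and Rumin
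cohomology. J. Differential Geom. 75 (2007), 433--457.

\bibitem{casselman}
Casselman, William; Canonical extensions of Harish-Chandra modules to
representations of $G$. Canad. J. Math. 41 (1989), 385--438.

\bibitem{gw}
Goodey, Paul; Weil, Wolfgang; Distributions and valuations. Proc. London
Math. Soc. (3) 49 (1984), 504--516.

\bibitem{hadwiger}
Hadwiger, Hugo; Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie.
Springer, Berlin, 1957.

\bibitem{hk}
Hofst\"atter, Georg C.; Knoerr, Jonas; Localization of valuations and
Alesker's irreducibility theorem. arXiv:2510.25698.

\bibitem{finite}
Knoerr, Jonas; Smooth valuations on convex bodies and finite linear
combinations of mixed volumes. arXiv:2312.08183.

\bibitem{pws}
Knoerr, Jonas; A Paley--Wiener--Schwartz theorem for smooth valuations on
convex functions. arXiv:2505.22464.

\bibitem{area}
Knoerr, Jonas; Translation invariant area measures on convex bodies.
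arXiv:2605.30927.

\bibitem{mcmullen}
McMullen, Peter; Valuations and Euler-type relations on certain classes of
convex polytopes. Proc. London Math. Soc. (3) 35 (1977), 113--135.

\bibitem{peetre}
Peetre, Jaak; Une caract\'erisation abstraite des op\'erateurs
diff\'erentiels. Math. Scand. 7 (1959), 211--218; rectification, ibid. 8
(1960), 116--120.

\bibitem{schneider}
Schneider, Rolf; Convex bodies: the Brunn--Minkowski theory. Second edition.
Cambridge University Press, Cambridge, 2014.

\bibitem{warner}
Warner, Frank W.; Foundations of differentiable manifolds and Lie groups.
Graduate Texts in Mathematics 94. Springer, New York, 1983.

\bibitem{zahle}
Z\"ahle, Martina; Curvatures and currents for unions of sets with positive
reach. Geom. Dedicata 23 (1987), 155--171.
\end{thebibliography}
\end{document}
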